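\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Disc}{Disc}

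\begin{document}

\title[Short sums with polynomially many variables]
{Short sums and small solutions modulo a prime with polynomially many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $\gamma>0$. We prove that a polynomial of large degree $D$ over $\F_p$, with non-singular leading form in at least $D^{C(\gamma)}$ variables, is equidistributed on every box of side $p^\gamma$ and takes every value there. In particular, its character sums admit a power saving far below the P\'olya--Vinogradov and Burgess ranges. For general polynomials, such ranges previously required exponentially many variables. We also show that $D$ variables suffice to pass below $p^{1/2}$. This extends to all non-singular polynomials a phenomenon found by Fouvry, Shparlinski and Xi for discriminants. The main tool is a sum-product counterpart of Green's hyperplane restriction theorem.
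\end{abstract}

\keywords{Character sum, congruences in small boxes, incidence bound, geometric M\"obius function}
\subjclass[2020]{11L40, 11D79, 11T06, 11B30}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Motivations and backgrounds}
Let $p$ be a large prime and let $F\in\F_p[X_1,\ldots,X_n]$ have degree $D\ge2$. For $0<\gamma<1$, a \emph{$\gamma$-box} is a set
\[
\cB=\Z^n\cap\prod_{1\le j\le n}\,]N_j,N_j+H_j],\qquad N_j,H_j\in\Z,\quad p^\gamma\le H_j\le p .
\]
We ask how small $\gamma$ can be if the values of $F$ on $\cB$ are to be well distributed. One wishes to solve $F(\bx)=c$ with $\bx\in\cB$, and to find cancellation in
\[
S_\chi(\cB,F)=\sum_{\bx\in\cB}\chi(F(\bx))
\]
for non-trivial multiplicative characters $\chi$ modulo $p$.

Fouvry, Shparlinski and Xi~\cite{FSX} recently met this problem while summing the M\"obius function $\mu_p$ of $\F_p[X]$ over monic polynomials of degree $d$ with coefficients in a box. There $F$ is the discriminant. Its weighted homogeneity allowed them to treat $\gamma>\frac12-\frac1{2(d^2+1)}$, and they pointed to general inhomogeneous polynomials as the natural next setting. We take up that question, with no symmetry assumed on $F$.

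Two general methods are available. Completion, combined with Deligne's estimates, stops at $\gamma=1/2$; see for instance~\cite{Fo}. Weyl differencing, as in Birch~\cite{Bi} and Schmidt~\cite{Sc}, reaches much smaller boxes. However, each of its $D-1$ steps doubles the number of variables required. To our knowledge, all earlier results with $\gamma<1/2$ for general inhomogeneous polynomials need $n$ to be exponential in $D$. We remove this exponential dependence for every fixed $\gamma$.

\subsection{Values of polynomials on small boxes}
Let $F_D$ be the leading form of $F$. The \emph{Birch rank} of $F$ is
\[
\rk F=n-\dim\{\bz\in\overline{\F}_p^{\,n}:~\nabla F_D(\bz)=0\},
\]
so that $\rk F=n$ when $F_D$ is non-singular.

\begin{theorem}\label{thm:main}
For each $0<\gamma<1$ there is a constant $C=C(\gamma)$ with the following property. Let $F$ have degree $D\ge C$ and $\rk F\ge D^{C}$, and let $\cB$ be a $\gamma$-box. Put
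\[
N(c)=\sharp\{\bx\in\cB:~F(\bx)=c\}.
\]
Then, for all sufficiently large $p$,
\begin{equation}\label{eq:TV}
\sum_{c\in\F_p}\Bigl|N(c)-\frac{\sharp\cB}{p}\Bigr|\ll \sharp\cB\,p^{-\delta}
\end{equation}
and
\begin{equation}\label{eq:lower}
N(c)\gg\frac{\sharp\cB}{p}\qquad\text{for every }c\in\F_p .
\end{equation}
Here $\delta>0$, the implied constants and the lower bound on $p$ depend only on $n$, $D$ and $\gamma$.
\end{theorem}

Thus every congruence $F(\bx)\equiv c\pmod p$ is soluble in every box of side $p^\gamma$. Moreover, by~\eqref{eq:TV}, the mean of $g(F(\bx))$ over $\cB$ equals the mean of $g$ over $\F_p$ up to $O(p^{-\delta})$, for \emph{any} function $g$ with $|g|\le1$.

Here is an example. A polynomial of degree $d$ is called \emph{Morse} if it has $d-1$ distinct critical values.

\begin{corollary}\label{cor:Morse}
Let $F$ and $\cB$ be as in Theorem~\ref{thm:main}, and let $f\in\F_p[X]$ be a monic Morse polynomial of fixed degree $d\ge2$. Then, for some $\delta>0$,
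\[
\sum_{\bx\in\cB}\mu_p\bigl(f+F(\bx)\bigr)\ll\sharp\cB\,p^{-\delta},
\]
and $f+F(\bx)$ is irreducible for $(1/d+O(p^{-\delta}))\,\sharp\cB$ points $\bx\in\cB$.
\end{corollary}

\subsection{Our approach via restrictions to planes}
We shift $\bx$ along a $K$-dimensional plane and study the polynomial
\[
\eta_\bx(t_1,\ldots,t_K)=F(\bx+t_1\bv_1+\cdots+t_K\bv_K).
\]
It ranges over an affine space of dimension $R=\binom{D+K-1}{K}\le D^K$. If $\rk F\ge R$, its coefficients are algebraically independent functions of $\bx$. Hence $\eta_\bx$ cannot concentrate on much fewer than $p^{\gamma R}$ polynomials.

Call a polynomial exceptional if its values on a small cube are badly distributed. Moment estimates bound the number of exceptional polynomials by $p^{\theta R}$ for some $\theta\ge1/2$, which is useless when $\gamma<1/2$. Our main observation is that $\theta$ tends to $0$ as $K$ grows, provided that $D\ge K$.

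The reason is that an exceptional polynomial has many exceptional restrictions to hyperplanes. Proposition~\ref{prop:restriction} shows that over a prime field this is a strong constraint: polynomials in $r$ variables are counted as though they had $r+\beta$ variables, for some $\beta>0$. Each new variable then multiplies $\theta$ by about $r/(r+\beta)$, and the product of these factors tends to $0$.

For linear spaces of polynomials, the corresponding inequality with $\beta=0$ is a weak form of Green's hyperplane restriction theorem~\cite{Gr}. The gain $\beta$ comes from Lemma~\ref{lm:incidence}, an incidence bound of Pach--Sharir type~\cite{PS}. For lines, that lemma is a special case of the Szemer\'edi--Trotter theorem over $\F_p$ due to Lewko~\cite{Le} and Miao and Xie~\cite{MX}; see~\cite{QH,PC} for extensions to curves. We need a saving whose exponent grows linearly with the degree, and we prove it directly. The idea of intersecting an auxiliary polynomial with its derivative comes from~\cite{Le}. Our interpolation step is of the kind used in list decoding~\cite{GS,BCPZZ}.

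\subsection{Background on character sums}
For linear $F$, Burgess~\cite{Bu} obtained cancellation for $\gamma>1/4$. Pierce and Xu~\cite{PX} extended his method to general forms in $n$ variables, in the range $\gamma>\frac12-\frac1{2(n+1)}$. Homogeneity is essential there, as weighted homogeneity is in~\cite{FSX}.

The closest earlier work is that of Chu~\cite{Chu}. It treats general inhomogeneous polynomials and reaches sides as short as $p^{1/(D-1)+\varepsilon}$, with a number of variables of order at least $2^DD^3$. With that many variables, Chu's range is better than ours.

\subsection{New results about character sums}
Theorem~\ref{thm:main} already bounds $S_\chi(\cB,F)$. For characters we can also give an explicit range.

\begin{theorem}\label{thm:char}
Let $K\ge2$ be an integer and suppose that
\begin{equation}\label{eq:range}
\rk F\ge\binom{D+K-1}{K},\qquad
2\gamma\prod_{j=2}^{K}\frac{(j+\gamma)(D+j-1)}{j(D+j-1+\gamma)}>1 .
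\end{equation}
Then, for every $\gamma$-box $\cB$ and every non-trivial $\chi$,
\begin{equation}\label{eq:saving}
S_\chi(\cB,F)\ll\sharp\cB\,p^{-\delta},
\end{equation}
where $\delta>0$ and the implied constant depend only on $n$, $D$, $K$ and $\gamma$.
\end{theorem}

For large $D$, the case $K=2$ allows any fixed $\gamma>\sqrt2-1$ with $D(D+1)/2$ variables. The case $K=26$ passes below the Burgess exponent $1/4$.

To pass below $1/2$, a linear number of variables is enough.

\begin{theorem}\label{thm:linear}
The bound~\eqref{eq:saving} also holds if
\[
\rk F\ge D,\qquad \gamma>\frac12-\frac1{2(D+1)} .
\]
\end{theorem}

Neither theorem depends on the order of $\chi$. The proof of Theorem~\ref{thm:linear} also applies to discriminants, and recovers~\cite[Theorem~1.1]{FSX} in a wider range.

\begin{corollary}\label{cor:Mobius}
Let $d\ge2$ and $\gamma>\frac12-\frac1{2d}$. There is $\delta>0$ such that every $\gamma$-box $\cB\subseteq\Z^d$ satisfies
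\[
\sum_{(a_1,\ldots,a_d)\in\cB}\mu_p(X^d+a_1X^{d-1}+\cdots+a_d)\ll\sharp\cB\,p^{-\delta}.
\]
\end{corollary}

\subsection{Comments}
A lower bound on $D$ is necessary in Theorem~\ref{thm:main}, since $X_1^D+\cdots+X_n^D$ takes at most $nH^D$ values on $[1,H]^n$. A rank hypothesis is also necessary, as squares show.

The results have three limitations. First, our constant is large: the proof gives $\log C(\gamma)\ll\gamma^{-2}\log(2/\gamma)$. Second, we obtain an asymptotic formula for $N(c)$ only for almost all $c$; for an individual $c$ we have just the lower bound~\eqref{eq:lower}. Third, the discriminant has too few variables for Theorem~\ref{thm:char}. We therefore do not know whether Corollary~\ref{cor:Mobius} holds with some $\gamma<1/2$ independent of $d$.

\subsection{Notation and conventions}
The prime $p$ is always sufficiently large. Implied constants and the savings $\delta$ may depend on degrees, dimensions and fixed real exponents. They never depend on $p$, on characters, on the coefficients of polynomials, or on the sets and probability laws involved. We write $\Pr$ and $\E$ for probability and expectation, and $[T]=\{1,\ldots,T\}$.

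For real $\rho\ge0$ and integers $L\ge1$, put
\[
R(\rho,L)=\prod_{i=1}^{L-1}\Bigl(1+\frac\rho i\Bigr).
\]
This is non-decreasing in $L$, and
\begin{equation}\label{eq:R}
R(\rho+1,L)=\frac{L+\rho}{1+\rho}\,R(\rho,L)=\sum_{l=1}^{L}R(\rho,l).
\end{equation}
If $V$ is an affine space of dimension $r$ over $\F_p$, we write $\cP(V,L)$ for the space of polynomials of degree less than $L$ on $V$. Its dimension is $R(r,L)=\binom{L+r-1}{r}$.

A set of polynomials of degree at most $D$ in $r$ variables is \emph{$\theta$-thin} if it has at most $p^{\theta R(r,D)}$ elements in each coset of $\cP(\F_p^r,D)$.

\section{Preliminaries}

\subsection{Polynomial maps on boxes}
We use two standard facts. By the Schwartz--Zippel lemma, a non-zero polynomial of bounded degree over $\F_p$ vanishes on a proportion $O(1/H)$ of a box with sides between $H$ and $p$. By B\'ezout's theorem, $m$ equations of bounded degree in $m$ unknowns have $O(1)$ solutions at which the Jacobian determinant is non-zero.

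\begin{lemma}\label{lm:spread}
Let $\Phi:\F_p^n\to\F_p^m$ be given by polynomials of bounded degree whose Jacobian matrix has generic rank $m$. Every $\gamma$-box $\cB$ has a subset $\cB'$ such that $\sharp(\cB\setminus\cB')\ll\sharp\cB\,p^{-\gamma}$ and each fibre of $\Phi$ contains $O(\sharp\cB\,p^{-\gamma m})$ points of $\cB'$.
\end{lemma}

\begin{proof}
Take a non-zero $m\times m$ minor, and let $\cB'$ be the set where it does not vanish. Once the other $n-m$ coordinates are fixed, each fibre has $O(1)$ points in $\cB'$.
\end{proof}

\subsection{Restrictions to planes}
The next lemma is a maximal variation statement in the spirit of~\cite{HMP}. Its proof uses Birch's device of restricting to a diagonal~\cite{Bi}.

\begin{lemma}\label{lm:planes}
Let $K\ge1$ and $\rk F\ge R=R(K,D)$. There are $\bv_1,\ldots,\bv_K\in\Z^n$ of size $O(1)$, with $F_D(\bv_1)\ne0$, for which the following holds. The $R$ coefficients of the monomials of degree less than $D$ in
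\[
F(\bx+t_1\bv_1+\cdots+t_K\bv_K)\in\F_p[\bx][t_1,\ldots,t_K]
\]
have a Jacobian matrix, with respect to $\bx$, of generic rank $R$.
\end{lemma}

\begin{proof}
The Jacobian has rank $R$ exactly when the $n$ polynomials
\begin{equation}\label{eq:partials}
\partial_iF(\bx+t_1\bv_1+\cdots+t_K\bv_K),\qquad 1\le i\le n,
\end{equation}
span the polynomials of degree less than $D$ in $\bt$. It suffices to show that some $R\times R$ minor is a non-zero polynomial in $(\bx,\bv_1,\ldots,\bv_K)$, since the Schwartz--Zippel lemma then supplies the $\bv_j$. The homogeneous part of degree $R(D-1)$ of a minor is the corresponding minor for $F_D$. So we may assume $F=F_D$, and we work over $\overline\F_p$.

For a non-zero linear functional $\varphi$ on polynomials of degree less than $D$, let $X_\varphi\subseteq\A^{(K+1)n}$ be the cone on which $\varphi$ annihilates all of~\eqref{eq:partials}. As $p>D$, there are $\lambda_0,\ldots,\lambda_K$ with
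\[
\varphi\bigl((\lambda_0+\lambda_1t_1+\cdots+\lambda_Kt_K)^{D-1}\bigr)\ne0 .
\]
The $n$-dimensional subspace $\{(\lambda_0\bz,\ldots,\lambda_K\bz)\}$ meets $X_\varphi$ exactly where $\nabla F_D(\bz)=0$. Every component of $X_\varphi$ contains the origin, so $X_\varphi$ has codimension at least $\rk F\ge R$. Since $\varphi$ runs over a projective space of dimension $R-1$, the union of the $X_\varphi$ is not all of $\A^{(K+1)n}$.
\end{proof}

\subsection{Counting exceptional polynomials by moments}
In this subsection $0<\tau<1$ and $T=\lceil p^\tau\rceil$. The first lemma is the usual moment step of Burgess's method.

\begin{lemma}\label{lm:Weil}
For $m\ge1$ and $\varepsilon>0$ there is $\delta>0$ such that, for each non-trivial $\chi$, at most $p^{m/2+\varepsilon}$ monic $\eta\in\F_p[t]$ of degree $m$ satisfy
\[
\Bigl|\sum_{t\in[T]}\chi(\eta(t))\Bigr|\ge Tp^{-\delta}.
\]
\end{lemma}

\begin{proof}
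Let $k=\lceil m/\tau\rceil$. For all but $O(T^k)$ tuples $(t_1,\ldots,t_{2k})\in[T]^{2k}$, some value occurs exactly once. In that case
\[
\eta\mapsto\prod_{i\le k}\chi(\eta(t_i))\,\overline\chi(\eta(t_{k+i}))
\]
is a non-principal Dirichlet character of $\F_p[t]$, to a modulus of degree at most $2k$. By Weil's theorem (see~\cite{Ro}), its $L$-function is a polynomial of degree less than $2k$ whose inverse roots have modulus at most $\sqrt p$. Its sum over monic $\eta$ of degree $m$ is therefore $O(p^{m/2})$. Hence
\[
\sum_\eta\Bigl|\frac1T\sum_{t\in[T]}\chi(\eta(t))\Bigr|^{2k}\ll p^mT^{-k}+p^{m/2}\ll p^{m/2},
\]
and we may take $\delta=\varepsilon/(3k)$.
\end{proof}

For the second lemma we use the theorem of Alexander and Hirschowitz~\cite{AH} in the following form. If $m\ge5$ and $k(r+1)\le\binom{m+r}{r}$, then the values and first partial derivatives at $k$ general points of $\mathbb C^r$ are linearly independent functionals on the polynomials of degree at most $m$.

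\begin{lemma}\label{lm:thin}
Let $D\ge6$ and $r\tau\ge4$, and let $\bt$ be uniform on $[T]^r$. There is $\delta>0$ such that, for all $\cA\subseteq\F_p$ and $c\in\F_p$, each of the conditions
\[
\text{\rm(a)}\quad\Bigl|\Pr(\eta(\bt)\in\cA)-\frac{\sharp\cA}p\Bigr|\ge p^{-\delta},
\qquad
\text{\rm(b)}\quad\Pr(\eta(\bt)=c)\le\frac\delta p
\]
defines a $(1-\tau/9)$-thin set of polynomials $\eta$ of degree at most $D$ in $r$ variables.
\end{lemma}

\begin{proof}
Put $R=R(r,D)$, $k=\lfloor R/(r+1)\rfloor$ and $\delta=\tau/(200k)$. By~\cite{AH}, there are $kr$ monomials $\mathfrak m$ of degree less than $D$ such that the matrix of their first derivatives at $\bt_1,\ldots,\bt_k$ has a non-zero determinant $J\in\Z[\bt_1,\ldots,\bt_k]$. Let the $\bt_i$ be independent and uniform on $[T]^r$. Then $J\ne0$ in $\F_p$ with probability $1-O(1/T)$.

Take $g=\mathbf 1_\cA-\sharp\cA/p$ in case (a), and $g=1-p\,\mathbf 1_{\{c\}}$ in case (b). In both cases
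\[
g(z)=\sum_{s\in\F_p^\times}\widehat g(s)e^{2\pi isz/p},\qquad|\widehat g(s)|\le1 .
\]
Define
\[
\Psi(\eta)=\E\Bigl(\mathbf 1_{J\ne0}\prod_{i\le k}g(\eta(\bt_i))\Bigr).
\]
If (a) holds, then $|\Psi(\eta)|\ge p^{-k\delta}-O(1/T)$. If (b) holds, expanding the product gives
\[
\Psi(\eta)\ge1-O(1/T)-\bigl((1+\delta)^k-1\bigr)\ge1/2 .
\]
Either way, $|\Psi(\eta)|\ge p^{-\tau/100}$.

Now average $|\Psi(\eta)|^2$ over a coset of $\cP(\F_p^r,D)$, inserting the Fourier expansion of $g$. By orthogonality, the surviving terms satisfy
\[
\sum_{i\le k}s_i\,\mathfrak m(\bt_i)=\sum_{i\le k}s_i'\,\mathfrak m(\bt_i')
\]
for each of our monomials $\mathfrak m$. Fix the $s_i$, $s_i'$ and $\bt_i'$. The Jacobian determinant of this system is $J\prod_is_i^r$, so it has $O(1)$ solutions with $J\ne0$. The average is therefore $O(p^{2k}T^{-kr})$. Since
\[
k(r\tau-2)\ge kr\tau/2\ge R\tau/8,
\]
the coset contains $O(p^{R(1-\tau/8)+\tau/50})$ of the polynomials in question. This suffices, as $R\ge6$.
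\end{proof}

\section{Polynomials with prescribed restrictions}

\subsection{An incidence bound in one variable}
The next lemma is the only point in the proof of Theorem~\ref{thm:main} where the size of the field must equal its characteristic.

\begin{lemma}\label{lm:incidence}
Let $L\ge1$, $0<\alpha\le1$, and let $\cU\subseteq\F_p$ have $T$ elements. For $u\in\cU$, let $\cY_u\subseteq\F_p$ have at most $Y$ elements. Assume that
\[
\alpha T\ge4L,\qquad1\le Y\le\frac{\alpha p}{2^{L+5}L}.
\]
Then the number of $\eta\in\F_p[t]$ of degree less than $L$ such that $\eta(u)\in\cY_u$ for at least $\alpha T$ points $u\in\cU$ is
\[
O_L\bigl(\alpha^{-2L}\,Y^{\lceil L/2\rceil}(1+Y/T)^{\lfloor L/2\rfloor}\bigr).
\]
\end{lemma}

\begin{proof}
Call these polynomials \emph{solutions}, and identify a polynomial with its coefficient vector in $\A^L$. Put
\[
M=\lceil2^{L+2}Y/\alpha\rceil,\qquad m=\lfloor4ML/(\alpha T)\rfloor+1,\qquad N=\lfloor\alpha Tm/4\rfloor .
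\]
Then $m\le2M$ and
\begin{equation}\label{eq:degt}
N+ML<\alpha Tm/2\le p .
\end{equation}
We prove the following claim by induction on $z$. For every algebraically closed field $\Bbbk\supseteq\F_p$, an irreducible variety $Z\subseteq\A^L_\Bbbk$ of dimension $z$ contains
\begin{equation}\label{eq:claim}
O_L\bigl(M^{\lceil z/2\rceil}m^{\lfloor z/2\rfloor}\deg Z\bigr)
\end{equation}
solutions. The lemma is the case $Z=\A^L$. The case $z=0$ is trivial, so let $z\ge1$.

\smallskip
\emph{Step 1: interpolation.}
Say that a polynomial $Q(t,\eta)$ has \emph{type} $(M,e)$ if
\[
Q=\sum_{i\le M}\eta(t)^iQ_i(t,\eta),
\]
where each $Q_i$ has degree at most $e$ in the coefficients of $\eta$. We construct $Q$ of type $(M,m)$, with $\deg_tQ<p$, which is non-zero on $\A^1\times Z$ but vanishes identically in $t$ at every solution in $Z$.

The function $\eta\mapsto\eta(u)$ is constant on $Z$ for fewer than $L$ points $u$. We delete these from $\cU$, and each solution keeps at least $\alpha T/2$ agreements. For the remaining $u$ and for $y\in\cY_u$, put
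\[
Z_{u,y}=\{\eta\in Z:~\eta(u)=y\}.
\]
Let $h_{u,y}(e)$ be the dimension of the space of functions on $Z_{u,y}$ given by polynomials of degree at most $e$. It counts the standard monomials of degree at most $e$ for a graded order. These monomials are closed under division, so halving exponents and rounding down gives
\[
h_{u,y}(2m)\le2^Lh_{u,y}(m).
\]
Choose $(u_0,y_0)$ maximising $h_{u,y}(m)$, and call the maximum $h$. If $h=0$, there is no solution in $Z$. Otherwise let $b_1,\ldots,b_h$ be polynomials of degree at most $m$ which are linearly independent on $Z_{u_0,y_0}$.

The functions $t^j\eta(t)^ib_l(\eta)$ are linearly independent on $\A^1\times Z$. Indeed, suppose that $\sum_lc_l(t,\eta(t))b_l=0$, with $c_l\in\Bbbk[t,y]$ not all zero. Cancel the largest common power of $t-u_0$ and set $t=u_0$. Then cancel the largest common power of $y-y_0$. Both cancellations are allowed, because $\Bbbk[Z][t]$ is a domain in which $\eta(u_0)-y_0\ne0$. Restricting to $Z_{u_0,y_0}$ now gives a non-trivial relation among the $b_l$, which is impossible.

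Take $Q$ in the span of these functions with $i\le M$ and $j\le N$. This span has dimension
\[
(N+1)(M+1)h>2^LTYmh .
\]
On $Z_{u,y}$ we have $\eta(u+s)=y+s\lambda(s,\eta)$ with $\lambda$ linear in $\eta$. So for $j<m$, the coefficient of $s^j$ in $Q(u+s,\eta)$ agrees on $Z_{u,y}$ with a polynomial of degree at most $2m$. Making all these coefficients vanish, for all $(u,y)$, imposes at most $2^LTYmh$ linear conditions. Choose a non-zero $Q$ satisfying them.

For a solution $\eta\in Z$, the polynomial $Q(t,\eta)$ has at least $\alpha Tm/2$ zeros, counted with multiplicity. By~\eqref{eq:degt} it vanishes identically, and $\deg_tQ<p$.

\smallskip
\emph{Step 2: two degrees.}
Let $\Bbbk'$ be an algebraic closure of $\Bbbk(t)$. Embed $\A^L_{\Bbbk'}$ in $\PP^L\times\PP^1$ by $\eta\mapsto(\eta,\eta(t))$, and let $\mathfrak h$ and $\mathfrak f$ be the two hyperplane classes, so that $\mathfrak f^2=0$. For an irreducible $W\subseteq\A^L_{\Bbbk'}$ of dimension $w\ge1$, we have $\deg W=\overline W\cdot\mathfrak h^w$, and we put
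\[
\deg'W=\overline W\cdot\mathfrak h^{w-1}\mathfrak f .
\]
This is the degree of the affine cycle cut on $W$ by $\eta(t)=y$, for general $y$.

If $W$ is defined over $\Bbbk$, then $\deg'W=\deg W$. Indeed, the components at infinity of its closure in $\PP^L$ are defined over $\Bbbk$. Since $t$ is transcendental, none of them lies in the hyperplane $\eta(t)=0$.

Suppose that a polynomial of type $(M,e)$ does not vanish on $W$, and has divisor $\sum\nu_{W'}W'$ there. The polynomial extends to a section of $e\mathfrak h+M\mathfrak f$, and both classes are base-point free. Hence (see~\cite{Fu})
\begin{equation}\label{eq:Bezout}
\sum\nu_{W'}\deg W'\le e\deg W+M\deg'W,\qquad
\sum\nu_{W'}\deg'W'\le e\deg'W,
\end{equation}
the second inequality being for $w\ge2$.

\smallskip
\emph{Step 3: lowering the dimension.}
Let $\Delta=\deg Z$, and let $\sum\nu_WW$ be the divisor of $Q$ on $Z_{\Bbbk'}$. Every solution in $Z$ lies on some $W$. By~\eqref{eq:Bezout},
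\[
\sum\nu_W\deg W\le(M+m)\Delta .
\]
This proves~\eqref{eq:claim} for $z=1$. For $z\ge2$ we also have $\sum\nu_W\deg'W\le m\Delta$, and there are two kinds of components.

If a non-zero element of $\Bbbk[Z]$ vanishes on $W$, then $W$ is a component of its zero set, so $W$ is defined over $\Bbbk$. Such components have dimension $z-1$ and total degree at most $m\Delta$.

For any other $W$, the local ring of $Z_{\Bbbk'}$ at $W$ contains $\Bbbk(Z)[t]$. Its maximal ideal meets $\Bbbk(Z)[t]$ in $(q)$, where $q$ is an irreducible factor of $Q$. Let $\nu\le\nu_W$ be the exponent of $q$ in $Q$. Since $\deg_tQ<p$, the polynomial $q$ is separable and $\nu<p$, so $q\nmid\partial_t^\nu Q$. Thus $\partial_t^\nu Q$ does not vanish on $W$. But it vanishes at every solution in $Z$, and it has type $(M,m+\nu)$. By~\eqref{eq:Bezout}, the solutions on components of this second kind lie on varieties of dimension $z-2$ and total degree at most
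\[
\sum_W\bigl((m+\nu_W)\deg W+M\deg'W\bigr)\le(m+1)(M+m)\Delta+Mm\Delta\le7Mm\Delta .
\]
We apply the induction hypothesis, over $\Bbbk'$, to both families. As $m\le2M$, this gives~\eqref{eq:claim}.
\end{proof}

\subsection{A restriction theorem in several variables}
Fix $0<\tau<1$, $\sigma>0$ and $0<\beta\le1$, and put
\[
a_*=\min\Bigl\{1,\frac{\tau(1+\beta)}{2\beta}\Bigr\}.
\]
Let $V$ be an affine space of dimension $r\ge1$ over $\F_p$. A random affine function $\ell$ on $V$ is \emph{diffuse} if
\begin{itemize}
\item it vanishes at any given point with probability at most $p^{-\tau}$;
\item it is constant on any given line with probability at most $p^{-\sigma}$.
\end{itemize}
The restriction of a diffuse function to a subspace of positive dimension is diffuse. We write $G$ for the zero set of $\ell$. Any event that mentions a restriction to $G$ is understood to include the condition that $\ell$ is non-constant.

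\begin{proposition}\label{prop:restriction}
Let $r,L\ge1$ and $0\le y<y'$, with $yR(\beta,L)<a_*$. There is $\delta>0$ such that the following hold for every diffuse $\ell$ on $V$.

\smallskip
\noindent{\rm(A)} For each hyperplane $G$, let $\cY_G\subseteq\cP(G,L)$ have at most $p^{yR(r-1+\beta,L)}$ elements. Then
\[
\sharp\bigl\{\eta\in\cP(V,L):~\Pr(\eta|_G\in\cY_G)\ge p^{-\delta}\bigr\}\le p^{y'R(r+\beta,L)} .
\]

\noindent{\rm(B)} Let $L\ge2$, and let $\cY\subseteq\cP(V,L)$ have at most $p^{yR(r+\beta,L)}$ elements. Then there are sets
\[
\cY(G,\omega)\subseteq\{\eta\in\cY:~\eta|_G=\omega\},\qquad\sharp\cY(G,\omega)\le p^{y'R(r+\beta,L-1)},
\]
such that $\Pr\bigl(\eta\in\cY(G,\eta|_G)\bigr)\ge1-p^{-\delta}$ for every $\eta\in\cY$.
\end{proposition}

\begin{proof}
We argue by induction on $r$, for all $L$, $y$ and $y'$ at once.

\smallskip
\emph{Step 1: {\rm(A)} holds for $r=1$.}
Here $G$ is a random point, and $\sharp\cY_G\le p^a$ with $a=yR(\beta,L)<a_*$. Points of probability less than $p^{-2}$ carry total mass at most $1/p$. Sort the other points into the $O(\log p)$ classes
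\[
\cU_i=\{u:~2^{-i-1}<\Pr(G=u)\le2^{-i}\}.
\]
For each $\eta$ counted in (A), the points $u$ with $\eta(u)\in\cY_u$ carry mass at least $2p^{-2\delta}$ in some class $\cU_i$. Their number is then at least $p^{-2\delta}\sharp\cU_i$, and $\sharp\cU_i\ge p^{\tau-2\delta}$.

For small $\delta$, Lemma~\ref{lm:incidence} applies to each such class with $\alpha=p^{-2\delta}$ and $Y=p^a$. So the number of $\eta$ is at most
\[
p^{La-\lfloor L/2\rfloor\min\{a,\tau\}+O(\delta)} .
\]
Since $\beta\le1$ and $a<a_*$, we have $\min\{a,\tau\}\ge2\beta a/(1+\beta)$. Therefore, by~\eqref{eq:R},
\[
La-\lfloor L/2\rfloor\min\{a,\tau\}\le a\,\frac{L+\beta}{1+\beta}=yR(1+\beta,L),
\]
and (A) follows for small $\delta$.

\smallskip
\emph{Step 2: {\rm(A)} implies {\rm(B)} in the same dimension.}
Put $R_0=R(r+\beta,L-1)$ and $R_1=R(r-1+\beta,L)$, so that $R_0+R_1=R(r+\beta,L)$. Let
\[
y''=\frac{y+y'}2,\qquad\kappa=\frac{(y''-y)R_0}{2R_1},\qquad y_i=y-i\kappa .
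\]
We construct sets $\cY=\cY_0\supseteq\cY_1\supseteq\cdots$ with $\sharp\cY_i\le p^{y_i(R_0+R_1)}$.

Given $\cY_i$, call $\omega\in\cP(G,L)$ \emph{$i$-heavy} if it is the restriction of more than $p^{y''R_0}$ elements of $\cY_i$. Each $G$ carries at most $p^{(y_i-2\kappa)R_1}$ such polynomials. If $y_i<2\kappa$ there are none, and we stop with $\cY_{i+1}=\emptyset$. Otherwise, let $\delta_i$ be given by (A) for the pair $(y_i-2\kappa,y_{i+1})$, and put
\[
\cY_{i+1}=\{\eta\in\cY_i:~\Pr(\eta|_G\text{ is $i$-heavy})\ge p^{-\delta_i}\}.
\]
By (A), this set has the required size. The process stops after $O(1)$ steps.

Let $\cY(G,\omega)$ be the union of the fibres $\{\eta\in\cY_i:~\eta|_G=\omega\}$ over those $i$ for which $\omega$ is not $i$-heavy. It has $O(p^{y''R_0})$ elements. An element of $\cY_i\setminus\cY_{i+1}$ belongs to $\cY(G,\eta|_G)$ unless $\ell$ is constant or $\eta|_G$ is $i$-heavy. These events have probability at most $p^{-\sigma}$ and $p^{-\delta_i}$, which proves (B).

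\smallskip
\emph{Step 3: {\rm(B)} in dimension $r$ implies {\rm(A)} in dimension $r+1$.}
Choose
\[
y=y_0<y_1<\cdots<y_{L-1}<y',\qquad y_{L-1}R(\beta,L)<a_* .
\]
Let $\ell_1,\ldots,\ell_L$ be independent copies of $\ell$, with zero sets $G_1,\ldots,G_L$. We recover $\eta$ from its restrictions to the $G_i$, using each restriction to shorten the lists of candidates for the later ones.

Given $\eta$, we define sets $\cZ_{i,j}\subseteq\cP(G_i,L)$, for $0\le j<i\le L$, such that
\begin{itemize}
\item $\cZ_{i,j}$ depends only on $\ell_i$, on $\ell_1,\ldots,\ell_j$ and on $\eta|_{G_1},\ldots,\eta|_{G_j}$;
\item $\cZ_{i,j}$ lies in a coset of $\ell_1\cdots\ell_j\,\cP(G_i,L-j)$;
\item $\sharp\cZ_{i,j}\le p^{y_jR(r+\beta,L-j)}$.
\end{itemize}
Put $\cZ_{i,0}=\cY_{G_i}$, or $\cZ_{i,0}=\emptyset$ if $\ell_i$ is constant. For $j\ge1$, let $\Gamma=G_i\cap G_j$. Put $\cZ_{i,j}=\emptyset$ unless $\cZ_{i,j-1}$ is non-empty and $\Gamma$ is a hyperplane of $G_i$ different from $G_i\cap G_1,\ldots,G_i\cap G_{j-1}$.

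In the remaining case, write the elements of $\cZ_{i,j-1}$ as $\zeta_0+\ell_1\cdots\ell_{j-1}\zeta$, where $\zeta_0$ is its first element in some fixed ordering. This identifies $\cZ_{i,j-1}$ with a set $\cY\subseteq\cP(G_i,L-j+1)$. Apply (B) to $\cY$, with the pair $(y_{j-1},y_j)$ and the diffuse function $\ell_j|_{G_i}$. Since $\ell_1\cdots\ell_{j-1}$ is non-zero on $\Gamma$, at most one $\omega$ satisfies
\[
\zeta_0+\ell_1\cdots\ell_{j-1}\,\omega=\eta\quad\text{on }\Gamma .
\]
Let $\cZ_{i,j}$ correspond to $\cY(\Gamma,\omega)$, and let it be empty if there is no such $\omega$. The three properties hold.

Call $\eta$ \emph{captured} if $\eta|_{G_i}\in\cZ_{i,i-1}$ for all $i$. In that case the $G_i$ are $L$ distinct hyperplanes, so the restrictions to them determine $\eta$. Choosing these restrictions one after another and using~\eqref{eq:R}, we see that each outcome $(\ell_1,\ldots,\ell_L)$ captures at most
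\[
\prod_{i=1}^Lp^{y_{L-1}R(r+\beta,L-i+1)}=p^{y_{L-1}R(r+1+\beta,L)}
\]
polynomials.

Now fix $\eta$, and condition on $\ell_i,\ell_1,\ldots,\ell_{j-1}$. If $\eta|_{G_i}\in\cZ_{i,j-1}$, then $\eta|_{G_i}\notin\cZ_{i,j}$ has probability at most $p^{-\delta_1}+Lp^{-\tau}$. Here $\delta_1>0$ comes from (B), and the second term covers coincidences of $\Gamma$ with earlier intersections. So if $\Pr(\eta|_G\in\cY_G)\ge p^{-\delta}$ and $\delta$ is small, then $\eta$ is captured with probability at least
\[
p^{-L\delta}-L^2(p^{-\delta_1}+Lp^{-\tau})\ge\tfrac12p^{-L\delta}.
\]
Hence there are at most $2p^{L\delta+y_{L-1}R(r+1+\beta,L)}$ such $\eta$. This gives (A) for small $\delta$.
\end{proof}

\subsection{Amplification via random planes}
For $k\ge1$ put
\begin{equation}\label{eq:Pi}
\varPi_k=\frac{R(k,D)R(\beta,D)}{R(k+\beta,D)}
=\prod_{j=1}^k\frac{(j+\beta)(D+j-1)}{j(D+j-1+\beta)} .
\end{equation}

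\begin{proposition}\label{prop:planes}
Let $1\le r<K$, $0<\tau<\gamma<1$, $0<\beta\le1$ and $\theta>0$. Suppose that
\begin{equation}\label{eq:condition}
\rk F\ge R(K,D),\qquad\theta\,\varPi_r<\min\{a_*,\gamma\,\varPi_K\}.
\end{equation}
Put $T=\lceil p^\tau\rceil$ and $\sigma=(\gamma-\tau)/K$. There are $\delta>0$ and a random affine map $\phi:\Z^r\to\Z^n$, with $\phi(\bt)\ll p^{\gamma-\sigma}$ on $[T]^r$, for which the following holds.

Let $\bx$ be uniform on a $\gamma$-box and independent of $\phi$, and put $\eta(\bt)=F(\bx+\phi(\bt))$. Then every $\theta$-thin set $\cE$ satisfies
\[
\Pr(\eta\in\cE\ \text{ or }\ \deg\eta<D)\ll p^{-\delta}.
\]
\end{proposition}

\begin{proof}
Let $S=\lceil p^\sigma\rceil$. For $r\le j<K$, define independent random maps
\[
\iota_j:\Z^j\to\Z^{j+1},\qquad\bt\mapsto(\bt,\,a_0+a_1t_1+\cdots+a_jt_j),
\]
with $(a_0,\ldots,a_j)$ uniform on $[T]\times[S]^j$. The function
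\[
t_{j+1}-a_0-a_1t_1-\cdots-a_jt_j
\]
is diffuse on $\F_p^{j+1}$, and $\iota_j$ parametrises its zero set.

With the vectors of Lemma~\ref{lm:planes}, put
\[
\eta_K=F(\bx+t_1\bv_1+\cdots+t_K\bv_K),\qquad\eta_j=\eta_{j+1}\circ\iota_j .
\]
Then $\eta=\eta_r$ has the required form, with $\phi(\bt)\ll S^{K-1}T\ll p^{\gamma-\sigma}$ on $[T]^r$.

The polynomial $\eta_K$ has degree $D$. A non-zero form of degree $D$ vanishes on at most $D$ linear hyperplanes, so $\deg\eta<D$ has probability $O(1/S)$.

Let $y_r=\theta R(r,D)/R(r+\beta,D)$, so that $y_rR(\beta,D)=\theta\varPi_r$. By~\eqref{eq:condition}, we can choose $y_r<y_{r+1}<\cdots<y_K$ with
\[
y_KR(\beta,D)<a_*,\qquad y_KR(K+\beta,D)<\gamma R(K,D).
\]
Let $\delta_j$ be given by Proposition~\ref{prop:restriction}(A) in dimension $j+1$, with $L=D$ and the pair $(y_j,y_{j+1})$. Put $\cE_r=\cE$ and
\[
\cE_{j+1}=\{\zeta:~\deg\zeta\le D,\ \Pr(\zeta\circ\iota_j\in\cE_j)\ge p^{-\delta_j}\}.
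\]
We claim that $\cE_j$ has at most $p^{y_jR(j+\beta,D)}$ elements in each coset of $\cP(\F_p^j,D)$. This holds for $j=r$. For a coset $\zeta_0+\cP(\F_p^{j+1},D)$, it follows from (A) applied to the sets
\[
\cY_G=(\cE_j-\zeta_0|_G)\cap\cP(G,D).
\]

As $\bx$ varies, $\eta_K$ stays in a single coset. So Lemmas~\ref{lm:spread} and~\ref{lm:planes} give
\[
\Pr(\eta_K\in\cE_K)\ll p^{-\gamma}+p^{y_KR(K+\beta,D)-\gamma R(K,D)} .
\]
Finally, $\iota_j$ is independent of $\eta_{j+1}$, whence
\[
\Pr(\eta_j\in\cE_j)\le\Pr(\eta_{j+1}\in\cE_{j+1})+p^{-\delta_j}.
\]
Summing over $j$ completes the proof.
\end{proof}

A translation by $\phi(\bt)$ changes only a proportion $O(p^{-\sigma})$ of a $\gamma$-box $\cB$. Hence every function $g$ with $|g|\le1$ satisfies
\begin{equation}\label{eq:shift}
\frac1{\sharp\cB}\sum_{\bx\in\cB}g(F(\bx))
=\E\Bigl(\frac1{T^r}\sum_{\bt\in[T]^r}g(\eta(\bt))\Bigr)+O(p^{-\sigma}).
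\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Choice of parameters}
We apply Proposition~\ref{prop:planes} with $\gamma_0=\gamma/2$ in place of $\gamma$, and with
\[
\tau=\frac\gamma4,\qquad r=\Bigl\lceil\frac4\tau\Bigr\rceil,\qquad
\theta=1-\frac\tau9,\qquad\beta=\frac\tau{9r},\qquad K=r+\bigl\lceil\gamma_0^{-8/\beta}\bigr\rceil .
\]
Take $C=K$. Then $D\ge K\ge6$, $\rk F\ge D^K\ge R(K,D)$ and $a_*=1$.

The $j$-th factor in~\eqref{eq:Pi} equals
\[
1+\frac{\beta(D-1)}{j(D+j-1+\beta)},
\]
which lies between $1+\beta/(4j)$ and $e^\beta$ for $j\le D$. Therefore
\[
\theta\,\varPi_r\le(1-\tau/9)e^{\tau/9}<1\le\gamma_0K^{\beta/8}\le\gamma_0\varPi_K,
\]
and~\eqref{eq:condition} holds.

\subsection{Equidistribution}
Let $\cA\subseteq\F_p$, and let $\cE$ be the $\theta$-thin set of Lemma~\ref{lm:thin}(a). By Proposition~\ref{prop:planes} and~\eqref{eq:shift}, with $g=\mathbf 1_\cA$,
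\[
\sum_{c\in\cA}\Bigl(N(c)-\frac{\sharp\cB}p\Bigr)\ll\sharp\cB\,p^{-\delta}
\]
for some $\delta>0$, uniformly in $\cA$. Taking $\cA=\{c:~N(c)>\sharp\cB/p\}$ and its complement gives~\eqref{eq:TV}.

\subsection{Solubility}
Remove from $\cB$ the points within distance $p^{\gamma_0}$ of its boundary. This leaves a $\gamma_0$-box $\cB_0$ with $\sharp\cB_0\ge\sharp\cB/2$.

Apply Proposition~\ref{prop:planes} with $\bx$ uniform on $\cB_0$ and with the set $\cE$ of Lemma~\ref{lm:thin}(b). Then $\eta\notin\cE$ with probability at least $1/2$. So, if $\bt$ is uniform on $[T]^r$ and independent of $\bx$ and $\phi$,
\[
\Pr\bigl(F(\bx+\phi(\bt))=c\bigr)\gg1/p .
\]
For fixed $\phi$ and $\bt$, the map $\bx\mapsto\bx+\phi(\bt)$ injects $\cB_0$ into $\cB$. The left side is therefore at most $N(c)/\sharp\cB_0$, and~\eqref{eq:lower} follows.\qed

\section{Proofs of Theorems~\ref{thm:char} and~\ref{thm:linear}}

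\subsection{Proof of Theorem~\ref{thm:char}}
Take $r=1$ and $\beta=\tau<\gamma$. Then
\[
a_*=\frac{1+\beta}2,\qquad\frac{\varPi_1}2=\frac{(1+\beta)D}{2(D+\beta)}<a_* .
\]
If $\tau$ is close enough to $\gamma$, then~\eqref{eq:range} gives $\varPi_1/2<\gamma\varPi_K$. So~\eqref{eq:condition} holds for some $\theta>1/2$.

By Lemma~\ref{lm:Weil}, for small $\delta$ the polynomials $\eta$ of degree exactly $D$ with
\[
\Bigl|\sum_{t\in[T]}\chi(\eta(t))\Bigr|\ge Tp^{-\delta}
\]
form a $\theta$-thin set. Proposition~\ref{prop:planes} and~\eqref{eq:shift}, with $g=\chi$, now give~\eqref{eq:saving}.\qed

\subsection{Amplification via dilations}
By Lemma~\ref{lm:planes} with $K=1$, Theorem~\ref{thm:linear} is the case $m=D$ of the next statement. Its proof applies Burgess's dilation to the polynomial cut out on a line.

\begin{proposition}\label{prop:line}
Let $m\ge1$. Suppose that, for some $\bv\in\Z^n$ of size $O(1)$ and some $c\in\F_p^\times$,
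\[
F(\bx+t\bv)=ct^m+\sum_{j<m}c_j(\bx)t^j,
\]
where the Jacobian matrix of $c_0,\ldots,c_{m-1}$ has generic rank $m$. Then~\eqref{eq:saving} holds for $\gamma>m/(2m+2)$.
\end{proposition}

\begin{proof}
We may assume $\gamma<1/2$. For a small $\sigma>0$, put
\[
A=\lceil p^{\gamma-\sigma}\rceil,\qquad U=p^{\gamma-2\sigma},\qquad T=\lceil p^\sigma\rceil .
\]
Choose $\bx\in\cB$, $a\in[A]$ and a prime $u\in\,]U,2U]$ uniformly and independently. The polynomial
\[
\eta(t)=c^{-1}u^{-m}F(\bx+(a+ut)\bv)
\]
is monic of degree $m$, and
\begin{equation}\label{eq:lineshift}
\frac{|S_\chi(\cB,F)|}{\sharp\cB}\le\E\Bigl|\frac1T\sum_{t\in[T]}\chi(\eta(t))\Bigr|+O(p^{-\sigma}).
\end{equation}

Write $c^{-1}F(\bx+t\bv)=\xi_\bx(t+\lambda(\bx))$, where $\xi_\bx$ is monic with no term of degree $m-1$. This is an invertible polynomial change of the coefficients, so $\bx\mapsto\xi_\bx$ has generic Jacobian rank $m-1$. Let $\cB'$ be given by Lemma~\ref{lm:spread} for this map.

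Let $\eta'$ come from an independent triple $(\bx',a',u')$. If $\eta=\eta'$, then
\[
u^{-m}\xi_\bx(ut)=u'^{-m}\xi_{\bx'}(u't),\qquad(a+\lambda(\bx))u'=(a'+\lambda(\bx'))u .
\]
Given $\bx,u,u'$, the probability that $\bx'\in\cB'$ and the first equation holds is $O(p^{-\gamma(m-1)})$.

Now fix $\bx,\bx',u,u'$. If $u=u'$, which has probability $O(U^{-1}\log p)$, the second equation has at most $A$ solutions $(a,a')$. If $u\ne u'$, the difference $(b,b')$ of two solutions satisfies $bu'\equiv b'u\pmod p$. As $4AU<p$, this is an equality of integers, so $u\mid b$ and there are $O(A/U)$ solutions. Altogether,
\[
\Pr(\bx,\bx'\in\cB',\ \eta=\eta')\ll p^{-\gamma(m+1)+3\sigma}\log p .
\]

Let $\cE$ be the exceptional set of Lemma~\ref{lm:Weil}, with $\tau=\varepsilon=\sigma$. By the Cauchy inequality,
\[
\Pr(\bx\in\cB',\ \eta\in\cE)^2\ll p^{m/2-\gamma(m+1)+5\sigma}.
\]
The exponent is negative for small $\sigma$, and the result follows from~\eqref{eq:lineshift}.
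\end{proof}

\section{Deriving Corollaries~\ref{cor:Morse} and~\ref{cor:Mobius}}
Let $f$ be monic of degree $d$, with critical points $\vartheta_1,\ldots,\vartheta_{d-1}$. We have
\[
\mu_p(f)=(-1)^d\Bigl(\frac{\Disc f}p\Bigr),\qquad
\Disc(f+t)=\pm d^d\prod_{i=1}^{d-1}\bigl(t+f(\vartheta_i)\bigr).
\]
The first identity is Stickelberger's; see~\cite[Lemma~2.1]{FSX}.

If $f$ is Morse, then $\Disc(f+t)$ is square-free, and Weil's bound gives
\[
\sum_{a\in\F_p}\mu_p(f+a)\ll\sqrt p .
\]
Also, Kurlberg and Rosenzweig~\cite{KR} showed that $f+a$ is irreducible for $p/d+O(\sqrt p)$ values $a\in\F_p$. Corollary~\ref{cor:Morse} now follows from~\eqref{eq:TV}.

For Corollary~\ref{cor:Mobius}, we apply Proposition~\ref{prop:line} to the discriminant, with $\bv=(0,\ldots,0,1)$ and $m=d-1$. It remains to check the rank condition.

At $f=X^d-dX$, the critical points are distinct, and so are the critical values. Since $f'(\vartheta_i)=0$, we have
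\[
\frac{\partial f(\vartheta_i)}{\partial a_j}=\vartheta_i^{\,d-j},
\]
and this Vandermonde matrix has rank $d-1$. Passing from distinct critical values to their elementary symmetric functions preserves the rank. Proposition~\ref{prop:line} therefore gives the range $\gamma>(d-1)/(2d)$.\qed

\end{document}
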